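\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CL}{\mathbb{C}_L}
\newcommand{\Lb}{{\breve{L}}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\At}{\tilde{\mathbf{A}}}
\newcommand{\Ainf}{\mathbf{A}_{\mathrm{inf}}}
\newcommand{\Acr}{\mathbf{A}_{\mathrm{cris}}}
\newcommand{\Bcr}{\mathbf{B}_{\mathrm{cris}}}
\newcommand{\BdR}{\mathbf{B}_{\mathrm{dR}}}
\newcommand{\OA}{\mathcal{O}\mathbf{A}_{\mathrm{cris}}}
\newcommand{\OB}{\mathcal{O}\mathbf{B}_{\mathrm{cris}}}
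\newcommand{\OBdR}{\mathcal{O}\mathbf{B}_{\mathrm{dR}}}
\newcommand{\OD}{\mathcal{O}\mathbf{D}_{\mathrm{cris}}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}

\title{\textsc{Wach modules in the imperfect residue field case\\ via normalised traces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be an absolutely unramified $p$-adic field with imperfect residue field. Abhinandan proved that lattices in crystalline representations of $G_L$ are classified by Wach modules. We give a short proof, valid for all $p$ and all weights. Like the original proof, it starts from Berger's Wach module over the field obtained by perfecting the residue field. We descend this module to $L$ with one projector, a product of Galois conjugates of Tate's normalised trace. The converse follows from a computation with power series, which also recovers the filtered $\varphi$-module.
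\end{abstract}

\section{Introduction}

Fontaine \cite{Fon90} classified the $p$-adic Galois representations of a local field by \'etale $(\varphi,\Gamma)$-modules, and asked how to recognise the crystalline ones. For an absolutely unramified field with perfect residue field, the answer is due to Wach \cite{Wac96}, Colmez \cite{Col99} and Berger \cite{Ber04}: the $(\varphi,\Gamma)$-module must contain a lattice of a special kind, called a Wach module.

For an absolutely unramified field $L$ with imperfect residue field, $(\varphi,\Gamma)$-modules are provided by Andreatta \cite{And06} and crystalline representations by Brinon \cite{Bri06}. The two theories were connected by Abhinandan.

\begin{thm}[{\cite[Theorem 1.1]{Abh23}}]\label{thm:intro}
Wach modules for $L$ form a category equivalent to that of $G_L$-stable $\ZZ_p$-lattices in crystalline representations of $G_L$.
\end{thm}

The purpose of this article is to give a simpler proof. We use three inputs, all of which \cite{Abh23} also uses: the equivalence between representations and \'etale $(\varphi,\Gamma)$-modules, the basic structure of the crystalline period rings, and the existence of Wach modules for a perfect residue field. Beyond these inputs the argument is elementary. It involves no Robba rings, slope filtrations, overconvergence or Kisin modules, and it uses no result of \cite{Abh23}.

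\subsection{The classical case}

Let $F=W(\kappa)[1/p]$, with $\kappa$ a perfect field of characteristic $p$. Wach modules for $F$ are the case $d=0$ of Definition \ref{def:wach} below. From the classical theory we take only the following statement, in which $\bD_F(T)$ is the \'etale $(\varphi,\Gamma_F)$-module of $T$.

\begin{thm}[{\cite[\S II.1 and Proposition III.4.2]{Ber04}}]\label{thm:berger}
If $T$ is a lattice in a crystalline representation of $G_F$, there is a Wach module $N\subset \bD_F(T)$ over $\bA_F^+$ such that $\bA_F\otimes_{\bA_F^+}N=\bD_F(T)$.
\end{thm}

\subsection{The imperfect residue field case}

The notation below is set up in \S\ref{subsec:setup} and \S\ref{sec:rings}. In brief, the residue field of $L$ has a $p$-basis $X_1,\dots,X_d$, and the group $\Gamma_L\cong\ZZ_p(1)^d\rtimes\ZZ_p^\times$ acts on the ring $\bA_L^+\cong O_L[[\mu]]$. We write $q=1+\mu$ and $[p]_q=\varphi(\mu)/\mu$.

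\subsubsection{Wach modules}

\begin{defi}\label{def:wach}
A \emph{Wach module} over $\bA_L^+$ is a finite free $\bA_L^+$-module $N$ with a continuous semilinear action of $\Gamma_L$ and a $\Gamma_L$-equivariant Frobenius-semilinear map $\varphi\colon N[1/\mu]\to N[1/\varphi(\mu)]$, such that:
\begin{enumerate}
\item[(1)] $\Gamma_L$ acts trivially on $N/\mu N$;
\item[(2)] the matrix $P$ of $\varphi$ in a basis of $N$ is invertible, and there are integers $a\leqslant b$ such that $[p]_q^bP$ and $[p]_q^{-a}P^{-1}$ have entries in $\bA_L^+$.
\end{enumerate}
Morphisms are the $\bA_L^+$-linear maps commuting with $\Gamma_L$ and, after inverting $\mu$, with $\varphi$.
\end{defi}

This is \cite[Definition 1.4]{Abh23} written in a basis, since $[p]_q^bP$ is the matrix of $\varphi$ on $\mu^bN$. Condition (2) says that $P\in\GL_n(\bA_L^+[1/[p]_q])$, where $n$ is the rank of $N$. Hence tensor products and duals of Wach modules are Wach modules.

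\subsubsection{Main results}

For a lattice $T$ in a crystalline representation $V$ of $G_L$, put
\begin{equation}\label{eq:MN}
\begin{aligned}
\bM(T)&:=\big(\Ainf[1/\mu]\otimes_{\ZZ_p}T\big)\cap\big(\OB^+\otimes_L\OD(V)\big)&&\text{inside }\OB\otimes_{\QQ_p}V,\\
\bN_L(T)&:=\bM(T)\cap\bD_L(T)&&\text{inside }W(\CL^\flat)\otimes_{\ZZ_p}T.
\end{aligned}
\end{equation}
Both modules are visibly functorial in $T$ and stable under $G_L$. The precise form of Theorem \ref{thm:intro} is the following (compare \cite[Theorem 1.6]{Abh23}).

\begin{thm}\label{thm:main}
The functor $T\mapsto\bN_L(T)$ is an equivalence of $\otimes$-categories from lattices in crystalline representations of $G_L$ to Wach modules over $\bA_L^+$. A quasi-inverse $\otimes$-functor is
\[N\longmapsto\bT_L(N):=\big(W(\CL^\flat)\otimes_{\bA_L^+}N\big)^{\varphi=1}.\]
\end{thm}

The method also gives the second theorem of that paper, \cite[Theorem 1.8]{Abh23}, which identifies $(N/\mu N)[1/p]$ with $\OD(\bT_L(N)[1/p])$ as a filtered $\varphi$-module. This is Corollary \ref{cor:fil}.

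\subsubsection{Strategy for the proof}

Let $\Lb$ be the completion of $L(X_1^{1/p^\infty},\dots,X_d^{1/p^\infty})$. Its residue field is perfect, so Theorem \ref{thm:berger} attaches to $T$ a Wach module $\breve N$ over $\bA_\Lb^+$. The difficulty is to descend $\breve N$ to $\bA_L^+$. The generators $\gamma_1,\dots,\gamma_d$ of $\ZZ_p(1)^d$ do not act on $\breve N$, or even on $\bA_\Lb^+$, because they multiply the monomial $[X^\flat]^\alpha$ by the fractional power $q^{\alpha_i}$.

We turn this to our advantage. Tate's normalised trace $R$ kills the fractional powers of $q$. Therefore $\gamma_i^{-1}R\gamma_i$ kills the fractional powers of $[X_i^\flat]$, and
\[\pi=(\gamma_1^{-1}R\gamma_1)\cdots(\gamma_d^{-1}R\gamma_d)\]
projects $\bD_\Lb(T)$ onto $\bD_L(T)$. After adjoining the $p$-power roots of $q$, the module $\breve N$ is stable under $R$ by linearity. It is also stable under the $\gamma_i$, because it is then cut out by $\bM(T)$. So it is stable under $\pi$, and it follows that $\breve N$ has a basis in $\bD_L(T)$. In this basis the axioms of a Wach module can be read off.

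Conversely, given a Wach module, we find a $\Gamma_L$-invariant basis over a ring of formal power series, one degree at a time. The Frobenius equation forces these series to converge, and their values are the crystalline periods.

\subsubsection{Relation to other works}

The closest work is \cite{Abh23}, from which we take the idea of starting with $\breve N$. Galois stability of a perfectoid scalar extension of $\breve N[1/p]$ is proved there too, by another argument (\S4.3 of op.\ cit.). The descent in op.\ cit.\ goes through a Kisin-type module on the open unit disk over $L$, its comparison with the overconvergent $(\varphi,\Gamma_L)$-module, and Kedlaya's slope theory. Proposition \ref{prop:descent} replaces these steps. The converse in op.\ cit.\ adapts \cite{Abh25} and uses the operators $\log\gamma_i$ over a family of divided power rings. Lemmas \ref{lem:formal} and \ref{lem:dwork} replace that argument.

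The extensions to relative and logarithmic bases in \cite{Abh23b,AB26} rest on Theorem \ref{thm:intro}. For small affine bases, a different route is to combine the prismatic classification of crystalline lattices \cite{DLMS24,GR24} with the comparison between prismatic $F$-crystals and Wach modules \cite{Abh24}.

Several of our tools are well known. Normalised traces go back to Tate \cite{Tat67}, and are used for finite height representations in \cite{Col99}. The module $\bM(T)$ is a Breuil--Kisin--Fargues module, and Lemma \ref{lem:etale} is a case of \cite[Lemma 4.26]{BMS18}. Lemma \ref{lem:dwork} is Dwork's trick, as in \cite[Lemma 1.2.6]{Kis06}; the case $d=0$ of Theorem \ref{thm:crys} goes back to \cite{Wac96}. Specialising to the Witt vectors of the residue field is familiar from the crystallinity criteria in \cite[Appendix F]{EG23} and \cite{Gao23}. Constructing a lattice as an intersection with the \'etale module is the method of \cite{DLMS24,Abh23b}.

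Morrow and Tsuji \cite[\S1]{MT20} prove a related descent theorem over a perfectoid base, for generalised representations that are trivial modulo $\mu$. Proposition \ref{prop:descent} needs no such hypothesis, and uses the given descent to $\bA_\Lb^+$ instead. We have not seen the projector $\pi$ used for this purpose before.

\subsection{Setup and notations}\label{subsec:setup}

Fix a prime $p$, a perfect field $\kappa$ of characteristic $p$ and an integer $d\geqslant0$, and put $O_F=W(\kappa)$. Let $O_L$ be a domain which is finite \'etale over the $p$-adic completion of $O_F[X_1^{\pm1},\dots,X_d^{\pm1}]_{(p)}$. Put $L=O_L[1/p]$ and $k=O_L/p$, and let $\varphi$ be the Frobenius lift on $O_L$ with $\varphi(X_i)=X_i^p$. Each $O_L/p^m$ is a localisation of an \'etale algebra over $(O_F/p^m)[X_1,\dots,X_d]$. This gives the following lifting property, which passes to inverse limits.
\begin{itemize}
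\item[(L)] Let $B$ be an $O_F$-algebra in which $p$ is nilpotent, and $J\subset B$ a nil ideal. An $O_F$-algebra map $O_L\to B/J$ lifts uniquely to $B$ once lifts of the images of the $X_i$ are chosen.
\end{itemize}

Let $\CL$ be the completion of an algebraic closure $\overline L$, and $G_L=\mathrm{Gal}(\overline L/L)$. Choose compatible systems of roots $\varepsilon=(1,\zeta_p,\dots)$, with $\zeta_p\neq1$, and $X_i^\flat=(X_i,X_i^{1/p},\dots)$ in $O_{\CL}^\flat$. For $g\in G_L$ write $g(\varepsilon)=\varepsilon^{\chi(g)}$ and $g(X_i^\flat)=\varepsilon^{c_i(g)}X_i^\flat$. These roots generate an extension $L_\infty/L$ with group $\Gamma_L\cong\ZZ_p(1)^d\rtimes\ZZ_p^\times$. The subgroup $\Gamma_L'=\ker\chi$ is topologically generated by commuting elements $\gamma_1,\dots,\gamma_d$ with $c_j(\gamma_i)=\delta_{ij}$.

Let $\Lb\subset\CL$ be the completion of $L(X_1^{1/p^\infty},\dots,X_d^{1/p^\infty})$. Then $O_\Lb=W(\breve k)$, where $\breve k$ is the perfection of $k$, and $G_\Lb\subset G_L$ is the subgroup where all $c_i$ vanish. The field $\Lb$ is itself an instance of our setup, with $d=0$, $\kappa=\breve k$ and the same $\CL$. So whatever we define or prove for $L$ also applies to $\Lb$. The letter $K$ stands for either $L$ or $\Lb$.

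We put $I=\ZZ[1/p]\cap[0,1)$. Bases are written as row vectors, and the norm of a matrix is the largest norm of an entry.

\subsection{Outline of the paper}

In \S\ref{sec:rings} we collect what we need about period rings. In \S\ref{sec:wach} we show that Wach modules give crystalline representations. In \S\ref{sec:height} we carry out the descent and prove Theorem \ref{thm:main}.

\section{Period rings and \texorpdfstring{$p$}{p}-adic representations}\label{sec:rings}

\subsection{Period rings}

\subsubsection{Rings of \texorpdfstring{$(\varphi,\Gamma)$}{(phi,Gamma)}-modules}

Put $\Ainf=W(O_{\CL}^\flat)$ and $\At=W(\CL^\flat)$, and let $\theta\colon\Ainf\to O_{\CL}$ be Fontaine's map. Put $q=[\varepsilon]$, $\mu=q-1$ and $\bar\mu=\varepsilon-1$. We give $\At$ and its subrings the weak topology, in which the sets $p^m\At+\mu^m\Ainf$ form a basis of neighbourhoods of $0$.

Let $\iota\colon O_\Lb\to\Ainf$ be the canonical lift of $O_\Lb\subset O_{\CL}$ along $\theta$. It commutes with $\varphi$ and sends $X^\alpha$ to $[X^\flat]^\alpha$ for $\alpha\in\ZZ[1/p]^d$. Put $\bA_K^+=\iota(O_K)[[\mu]]$, and let $\bA_K\subset\At$ be the $p$-adic completion of $\bA_K^+[1/\mu]$. The latter is a discrete valuation ring with uniformiser $p$. Both rings are stable under $\varphi$ and $G_K$. The group $G_K$ acts on them through $\Gamma_K$, and acts trivially on $\bA_K^+/\mu=O_K$.

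Let $\tilde E^+\subset O_{\CL}^\flat$ be the closure of the perfection of $\bA_L^+/p=k[[\bar\mu]]$. It is the $\bar\mu$-adic completion of $\bigcup_m\breve k[[\bar\mu^{1/p^m}]]$. Put $\At_L^+=W(\tilde E^+)$ and $\At_L=W(\tilde E^+[1/\bar\mu])$. The group $\Gamma_L$ acts on these two rings, and $\bA_L\subset\bA_\Lb\subset\At_L$.

Let $B$ be one of $\bA_L$, $\bA_\Lb$, $\At_L$. Then $B^+/p=(B/p)\cap O_{\CL}^\flat$, and induction on $m$ gives $B\cap(p^m\At+\Ainf)=p^mB+B^+$. Hence
\begin{equation}\label{eq:plus}
B\cap\Ainf=B^+,
\end{equation}
the sets $p^mB+\mu^mB^+$ form a basis of neighbourhoods of $0$ in $B$, and the weak topology on $B^+$ is the $(p,\mu)$-adic one.

\begin{lem}\label{lem:trace}
\textup{(1)} Every $x\in\bA_\Lb$ is a convergent sum $\sum_{\alpha\in I^d}[X^\flat]^\alpha x_\alpha$, with $x_\alpha\in\bA_L$ tending to $0$.

\textup{(2)} There is a continuous $\bA_\Lb$-linear map $R\colon\At_L\to\bA_\Lb$ such that $R(\At_L^+)\subset\bA_\Lb^+$, $R(1)=1$, and $R(q^\beta)=0$ for $\beta\in\ZZ[1/p]\smallsetminus\ZZ$.
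\end{lem}

\begin{proof}
(1) The $X_i$ form a $p$-basis of $k$, so $O_\Lb$ is the $p$-adic completion of $\bigoplus_{\alpha\in I^d}O_LX^\alpha$. Write $x=\sum_{j\in\ZZ}\iota(a_j)\mu^j$, with $a_j\to0$ as $j\to-\infty$. Expand $a_j=\sum_\alpha a_{j,\alpha}X^\alpha$ and put $x_\alpha=\sum_j\iota(a_{j,\alpha})\mu^j$. Modulo $p^m\bA_\Lb+\mu^m\bA_\Lb^+$, only finitely many pairs $(j,\alpha)$ contribute, which gives the claim.

(2) The $\varepsilon^\beta$ with $\beta\in I\cap p^{-m}\ZZ$ form a basis of $\breve k[[\bar\mu^{1/p^m}]]$ over $\breve k[[\bar\mu]]$. So the natural map from the $(p,\mu)$-adic completion of $\bigoplus_{\beta\in I}\bA_\Lb^+q^\beta$ to $\At_L^+$ is bijective modulo $p$. Both sides are $p$-adically complete and $p$-torsion free, so it is bijective. Let $R$ be the projection to the summand $\beta=0$, and extend it to $\At_L$ by inverting $\mu$ and completing $p$-adically. It is continuous because it maps $p^m\At_L+\mu^m\At_L^+$ into $p^m\bA_\Lb+\mu^m\bA_\Lb^+$.
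\end{proof}

\subsubsection{Crystalline period rings}

Let $\Acr$ and $\OA$ be the $p$-adically completed divided power envelopes of $\Ainf$ and $O_L\otimes_{O_F}\Ainf$ with respect to their maps $\theta$ onto $O_{\CL}$. Inverting $p$ gives $\Bcr^+\subset\OB^+$, and further inverting $t=\log q$ gives $\Bcr\subset\OB$. These rings carry commuting actions of $\varphi$ and $G_L$, and the action of $G_L$ on $\OB$ is $L$-linear. The elements $y_i=X_i/[X_i^\flat]-1\in\ker\theta$ satisfy
\begin{equation}\label{eq:action}
g(q)=q^{\chi(g)},\quad g(1+y_i)=q^{-c_i(g)}(1+y_i),\quad\varphi(q)=q^p,\quad\varphi(1+y_i)=(1+y_i)^p.
\end{equation}
We use the following standard facts.
\begin{itemize}
\item[(a)] Every element of $\OA$ is uniquely a divided power series $\sum_{\mm}a_\mm y^{[\mm]}$, with $a_\mm\in\Acr$ tending $p$-adically to $0$ \cite[Proposition 2.39]{Bri06}.
\item[(b)] $\OB^{G_L}=L$ and $\Bcr^{G_\Lb}=\iota(\Lb)$ \cite[Proposition 2.50]{Bri06}.
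\item[(c)] $t/\mu$ is a unit of $\Bcr^+$ \cite[\S5.2]{Fon94}.
\item[(d)] If $x\in\Ainf$ and $\theta(\varphi^m(x))=0$ for all $m\geqslant0$, then $x\in\mu\Ainf$ \cite[Proposition 5.1.3]{Fon94}.
\end{itemize}
By (a), taking the constant term defines a $\Bcr$-algebra map $\rho\colon\OB\to\Bcr$. It is $G_\Lb$-equivariant, because $G_\Lb$ fixes the $y_i$. Let $\bar k$ be the residue field of $\CL$.

\begin{lem}\label{lem:rings}
\textup{(1)} $\Ainf[1/\mu]\cap\OB^+=\Ainf$.

\textup{(2)} $\OB^{G_\Lb}\subset\OB^+$.

\textup{(3)} There is a $G_L$-equivariant ring homomorphism $\nu\colon\OB^+\to W(\bar k)[1/p]$ whose restriction to $\bA_L^+$ has kernel $\mu\bA_L^+$.
\end{lem}

\begin{proof}
(1) Each map $\theta\circ\varphi^m$ is defined on $\OB^+$ and kills $\mu$. So (d) gives $\Ainf\cap\mu\OB^+=\mu\Ainf$. Now induct on the power of $\mu$ in the denominator.

(2) Up to a power of $p$, an invariant element has the form $x=t^{-h}\sum a_\mm y^{[\mm]}$ as in (a). By uniqueness each $b_\mm=t^{-h}a_\mm$ is fixed by $G_\Lb$, so it lies in $\iota(\Lb)$. The elements $b_\mm t^h$ tend to $0$, while $t^h$ is not infinitely divisible by $p$ in $\Acr$. Hence $b_\mm\to0$, and $x=\sum b_\mm y^{[\mm]}\in\OB^+$.

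(3) The natural map $\nu\colon\Ainf\to W(\bar k)$ is $G_L$-equivariant and sends $q$ to $1$. It sends the generator $\mu/\varphi^{-1}(\mu)$ of $\ker\theta$ to $p$, so it extends to $\Acr$. Extend it to $\OB^+$ by composing with $\rho$. By \eqref{eq:action} we have $\nu(g(y_i))=0=g(\nu(y_i))$, so the extension is $G_L$-equivariant by (a). Finally, $\nu$ kills $\mu$. It is injective on $\bA_L^+/\mu=O_L$, since $O_L$ is a discrete valuation ring and $\nu(p)\neq0$.
\end{proof}

\subsection{\texorpdfstring{$p$}{p}-adic representations and \texorpdfstring{$(\varphi,\Gamma)$}{(phi,Gamma)}-modules}\label{subsec:etale}

An \'etale $(\varphi,\Gamma_K)$-module is, for us, a finite free $\bA_K$-module $D$ with a continuous semilinear action of $\Gamma_K$ and a commuting semilinear $\varphi$ whose matrix is invertible. By \cite{Fon90} and \cite[Theorem 7.11]{And06}, the functor $D\mapsto T=(\At\otimes_{\bA_K}D)^{\varphi=1}$ is an equivalence onto the finite free $\ZZ_p$-representations of $G_K$, and $\At\otimes_{\ZZ_p}T=\At\otimes_{\bA_K}D$. We write $\bD_K$ for the quasi-inverse and view $\bD_K(T)$ inside $\At\otimes_{\ZZ_p}T$.

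For a representation $T$ of $G_L$, the \'etale $(\varphi,\Gamma_\Lb)$-module $\bA_\Lb\otimes_{\bA_L}\bD_L(T)$ corresponds to $T|_{G_\Lb}$. It is therefore equal to $\bD_\Lb(T)$.

\subsection{Crystalline representations}\label{subsec:cris}

For a $p$-adic representation $V$ of $G_L$, put $\OD(V)=(\OB\otimes_{\QQ_p}V)^{G_L}$. One calls $V$ \emph{crystalline} if $\OB\otimes_L\OD(V)\to\OB\otimes_{\QQ_p}V$ is bijective. By (b), this holds exactly when $\OB\otimes_{\QQ_p}V$ has a basis fixed by $G_L$, and such a basis is an $L$-basis of $\OD(V)$. Applying $\rho$ to it gives a basis of $\Bcr\otimes_{\QQ_p}V$ fixed by $G_\Lb$. So the restriction to $G_\Lb$ of a crystalline representation is crystalline.

\section{Wach modules}\label{sec:wach}

Throughout this section, $N$ is a Wach module over $\bA_L^+$ with basis $\be=(e_1,\dots,e_n)$, and $\varphi(\be)=\be P$. We choose $h\geqslant0$ such that $Q=[p]_q^hP$ has entries in $\bA_L^+$.

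\subsection{The associated representation}

As $[p]_q$ is a unit of $\bA_L$, the module $\bA_L\otimes_{\bA_L^+}N$ is an \'etale $(\varphi,\Gamma_L)$-module. Its representation is $T=\bT_L(N)$, and we put $V=T[1/p]$. For a basis $\bv$ of $T$, write $\be=\bv U$. Then $U\in\GL_n(\At)$ and $\varphi(U)=UP$.

\begin{lem}\label{lem:etale}
We have $U\in\GL_n(\Ainf[1/\mu])$. In other words, $\Ainf[1/\mu]\otimes_{\bA_L^+}N=\Ainf[1/\mu]\otimes_{\ZZ_p}T$.
\end{lem}

\begin{proof}
For $x=\sum p^i[x_i]\in\At$, put $\|x\|_m=\max_{i\leqslant m}|x_i|$. For $z\in\CL^\flat$, we have $\|x\|_m\leqslant|z|$ if and only if $x\in[z]\Ainf+p^{m+1}\At$. So $\|\cdot\|_m$ is ultrametric and is not increased by multiplication by $\Ainf$. Also $\|\varphi(x)\|_m=\|x\|_m^p$.

The matrix $U'=\mu^hU$ satisfies $\varphi(U')=U'Q$. Hence $\|U'\|_m^p\leqslant\|U'\|_m$, so $\|U'\|_m\leqslant1$ for every $m$. This says that $U'$ has entries in $\Ainf$. The same argument for the dual of $N$ shows that $U^{-1}$ has entries in $\Ainf[1/\mu]$.
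\end{proof}

\subsection{Wach modules are crystalline}

\begin{thm}\label{thm:crys}
The module $\OB^+\otimes_{\bA_L^+}N$ has a basis fixed by $G_L$. In particular, $V=\bT_L(N)[1/p]$ is crystalline.
\end{thm}

We construct this basis over a power series ring. Let $\cS=L[[\mu,y_1,\dots,y_d]]$, where $\mu$ and the $y_i$ are now indeterminates, and let $\fm$ be its maximal ideal. The formulas \eqref{eq:action} define an $L$-linear action of $\Gamma_L$ on $\cS$ and an extension of $\varphi$ from $L$ to $\cS$.

For $0<r<1$ and $f\in\cS$ with coefficients $a_\mm$, put $|f|_r=\sup_\mm|a_\mm|r^{|\mm|}$, where $|p|=1/p$. Neither $\Gamma_L$ nor $\varphi$ increases $|\cdot|_r$. Let $\cH\subset\cS$ be the ring of series with $|f|_r<\infty$ for all $r<1$. It contains $\lambda=\log(1+\mu)/\mu$. We have $g(\lambda)/\lambda\in\ZZ_p[[\mu]]^\times$ and
\begin{equation}\label{eq:lambda}
[p]_q\,\varphi(\lambda)=p\lambda,
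\end{equation}
so the subring $\cH[1/\lambda]\subset\cS$ is stable under $\Gamma_L$ and $\varphi$.

\begin{lem}\label{lem:taylor}
The inclusion $\bA_L^+\subset\OB^+$ factors into $(\varphi,G_L)$-equivariant ring homomorphisms
\[\bA_L^+\xrightarrow{\ \tau\ }\cH[1/\lambda]\xrightarrow{\ \ev\ }\OB^+.\]
Here $\tau$ is a continuous map into $O_L[[\mu,y_1,\dots,y_d]]$, with $\tau(\mu)=\mu$ and $\tau(\iota(a))\equiv a\bmod(y_1,\dots,y_d)$ for $a\in O_L$. The map $\ev$ is $L$-linear and sends each variable to the element of the same name.
\end{lem}

\begin{proof}
By (L), there is a unique continuous $O_F$-algebra map $\tau$ with the stated properties and with $\tau([X_i^\flat])=X_i/(1+y_i)$. Let $\sigma$ be $\varphi$ or an element of $\Gamma_L$. Then $\tau\sigma$ and $\sigma\tau$ agree modulo $\fm$, on $\mu$, and on the $[X_i^\flat]$. By (L) they are equal.

In $\OA$ the elements $\mu$ and $y_i$ have divided powers, so their $p$-th powers are divisible by $p$. A monomial of degree $m$ in them therefore lies in $p^{\lceil m/p\rceil-d-1}\OA$. So evaluation of series defines a map $\ev\colon\cH\to\OB^+$, which is continuous for $|\cdot|_r$ with $r=p^{-1/p}$. Polynomials are dense in $\cH$ for this norm, so $\ev$ is a ring homomorphism, and it is equivariant by \eqref{eq:action}. It extends to $\cH[1/\lambda]$ by (c).

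Finally, $\ev\circ\tau$ and the inclusion are continuous maps $\bA_L^+\to\OA$. They agree modulo $\ker\theta$, on $\mu$, and on the $[X_i^\flat]$. Since $\ker\theta$ is nil modulo each power of $p$, they are equal by (L).
\end{proof}

Put $\cN=\cS\otimes_{\tau,\bA_L^+}N$ and $\overline N=\cN/\fm\cN=(N/\mu N)[1/p]$. The group $\Gamma_L$ acts on $\cN$, continuously on each finite dimensional $L$-vector space $\cN/\fm^m\cN$. As $[p]_q$ is a unit of $\cS$, the operator $\varphi$ also acts on $\cN$.

\begin{lem}\label{lem:formal}
The reduction map $\cN^{\Gamma_L}\to\overline N$ is bijective.
\end{lem}

\begin{proof}
Use the coordinates $t=\log(1+\mu)$ and $w_i=-\log(1+y_i)$ on $\cS$. In them the action is linear:
\[g(t)=\chi(g)t,\qquad g(w_i)=w_i+c_i(g)t.\]
Together with Definition \ref{def:wach}(1), this gives $(g-1)\cN\subset t\cN$ for all $g\in\Gamma_L$. The quotient $\cN_m=\fm^m\cN/\fm^{m+1}\cN$ is the space of forms of degree $m$ in $t,w_1,\dots,w_d$ with coefficients in the trivial representation $\overline N$. The element $\gamma_i$ acts on it by $w_i\mapsto w_i+t$, which has two consequences.
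\begin{enumerate}
\item[(i)] A form is fixed by $\gamma_i$ if and only if it does not involve $w_i$.
\item[(ii)] The operator $\gamma_i-1$ maps the forms of degree $m$ in $t,w_i,\dots,w_d$ onto those among them that are divisible by $t$. Indeed, the products $f_j=w_i(w_i-t)\cdots(w_i-(j-1)t)$ satisfy $(\gamma_i-1)f_{j+1}=(j+1)tf_j$.
\end{enumerate}
By (i) we have $\cN_m^{\Gamma_L'}=t^m\overline N$, so $\cN_m^{\Gamma_L}=0$ for $m\geqslant1$. This proves injectivity.

For surjectivity, let $x\in\cN$ be invariant modulo $\fm^m\cN$, with $m\geqslant1$. It suffices to change $x$ by an element of $\fm^m\cN$ so that it becomes invariant modulo $\fm^{m+1}\cN$. The classes $\eta(g)\in\cN_m$ of $(g-1)x$ form a continuous cocycle whose values are divisible by $t$, and this stays true when $x$ is changed.

Suppose that $\eta(\gamma_j)=0$ for all $j<i$. For such $j$ we have $(\gamma_j-1)\eta(\gamma_i)=(\gamma_i-1)\eta(\gamma_j)=0$. By (i), $\eta(\gamma_i)$ is a form in $t,w_i,\dots,w_d$. By (ii), changing $x$ by a suitable form in these variables makes $\eta(\gamma_i)=0$, and it does not affect $\eta(\gamma_j)$ for $j<i$. After $d$ steps, $\eta$ vanishes on $\Gamma_L'$.

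Now $\eta$ is a cocycle of the abelian group $\Gamma_L/\Gamma_L'$ with values in $\cN_m^{\Gamma_L'}=t^m\overline N$. So $(\chi(g_0)^m-1)\eta(g)=(\chi(g)^m-1)\eta(g_0)$ for all $g$ and $g_0$. Choose $g_0$ with $\chi(g_0)^m\neq1$. Subtracting $\eta(g_0)/(\chi(g_0)^m-1)$ from $x$ then makes $\eta=0$.
\end{proof}

By Lemma \ref{lem:formal}, there is a unique $Y\in\GL_n(\cS)$ with constant term $1$ such that $\be Y$ is fixed by $\Gamma_L$. Let $P_0\in\GL_n(L)$ be the reduction of $P$ modulo $\mu$. The tuples $\varphi(\be Y)$ and $\be YP_0$ are both invariant and have the same image in $\overline N$. They are therefore equal:
\begin{equation}\label{eq:frob}
\tau(P)\,\varphi(Y)=YP_0.
\end{equation}

\begin{lem}\label{lem:dwork}
We have $Y\in\GL_n(\cH[1/\lambda])$.
\end{lem}

\begin{proof}
For a matrix $A$ over $\cS$, put $\Phi(A)=\tau(Q)\varphi(A)Q_0^{-1}$, where $Q_0=p^hP_0$. By \eqref{eq:lambda} and \eqref{eq:frob}, the matrix $Z=\lambda^hY$ satisfies $\Phi(Z)=Z$. We show that $|Z|_r<\infty$ for each $r<1$.

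For each variable $x$ we have $|\varphi(x)|_r=|(1+x)^p-1|_r=sr$, where $s=\max(1/p,r^{p-1})<1$. Choose $m$ such that $s'=s^m|Q_0^{-1}|<1$. Write $|f|_{r,l}$ for the norm $|\cdot|_r$ of the part of $f$ of degree less than $l$, which is always finite. Since $\varphi(\fm)\subset\fm$ and $\tau(Q)$ has coefficients in $O_L$, we get
\[|\Phi(A)|_{r,l}\leqslant s'\,|A|_{r,l}\qquad\text{whenever $A$ has entries in $\fm^m$.}\]
Write $Z=Z'+Z''$, with $Z'$ polynomial and $Z''$ having entries in $\fm^m$. Then $Z''=\Phi(Z'')+(\Phi(Z')-Z')$, and $|\Phi(Z')-Z'|_r$ is finite. The ultrametric inequality gives $|Z''|_{r,l}\leqslant|\Phi(Z')-Z'|_r$ for every $l$. Hence $|Z|_r<\infty$.

So $Y$ has entries in $\cH[1/\lambda]$. The matrix attached to the dual of $N$, with the dual basis, is the transpose of $Y^{-1}$. So $Y^{-1}$ has entries in $\cH[1/\lambda]$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crys}]
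By Lemmas \ref{lem:taylor} and \ref{lem:dwork}, the tuple $\bff=\be\,\ev(Y)$ is a basis of $\OB^+\otimes_{\bA_L^+}N$ fixed by $G_L$. The element $\mu$ is a unit of $\OB$ by (c). So Lemma \ref{lem:etale} shows that $\bff$ is also a basis of $\OB\otimes_{\QQ_p}V$, and $V$ is crystalline.
\end{proof}

The next corollary is not needed for Theorem \ref{thm:main}. The Nygaard filtration on $N$ is given by $\Fil^iN=\{x\in N:\varphi(x)\in[p]_q^iN\}$. We filter $\overline N$ by the images of the $(\Fil^iN)[1/p]$.

\begin{cor}\label{cor:fil}
There is a natural isomorphism $\delta\colon(N/\mu N)[1/p]\iso\OD(V)$ of filtered $\varphi$-modules over $L$.
\end{cor}

\begin{proof}
Let $\delta$ be the $L$-linear map sending the image of $\be$ to $\bff$. It is natural by Lemma \ref{lem:formal}, and it commutes with $\varphi$ by \eqref{eq:frob}.

For the filtrations, recall from \cite[Propositions 2.9, 2.47 and 3.35]{Bri06} that $\OB$ embeds in $\OBdR=\OBdR^+[1/t]$, where $\OBdR^+=\BdR^+[[y_1,\dots,y_d]]$. The ring $\OBdR$ is filtered by $\Fil^i=t^i\OBdR^+[y_1/t,\dots,y_d/t]$, and this induces the filtration on $\OD(V)$. Moreover, $\OBdR\otimes_L\OD(V)=\OBdR\otimes V$ as filtered modules. Note that $\rho(\Fil^i)\subset t^i\BdR^+$.

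We first claim that
\begin{equation}\label{eq:nyg}
\Fil^iN=N\cap(t^i\BdR^+\otimes V).
\end{equation}
For $x=\be a\in N$ we have $x=\bv\,\varphi^{-1}(U)\,\varphi^{-1}(P\varphi(a))$. By Lemma \ref{lem:etale}, $\varphi^{-1}(U)\in\GL_n(\BdR^+)$, since $\theta(\varphi^{-1}(\mu))\neq0$. The element $\varphi^{-1}([p]_q)$ is a uniformiser of $\BdR^+$, and $\theta\circ\varphi^{-1}$ is injective on the discrete valuation ring $\bA_L^+/[p]_q\cong O_L[\zeta_p]$. So $x\in t^i\BdR^+\otimes V$ exactly when $P\varphi(a)$ has entries in $[p]_q^i\bA_L^+$. This proves \eqref{eq:nyg}.

Let $x\in\Fil^iN$, with image $\bar x\in\overline N$. Then $x$ lies in $\OBdR^+\otimes_L\OD(V)$, and $(\theta\otimes1)(x)=\delta(\bar x)$ because $\theta(\ev(Y))=1$. By \eqref{eq:nyg}, $x$ lies in the $i$-th step of the tensor product filtration. As $\theta$ kills $\OBdR^+\cap\Fil^1$, we get $\delta(\bar x)\in\Fil^i\OD(V)$.

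Conversely, let $\bff b\in\Fil^i\OD(V)$, with $b\in L^n$. For $m\geqslant1$, choose $a\in\bA_L^+[1/p]^n$ with $\tau(a)\equiv Yb$ modulo the ideal $(\mu^m,y_1,\dots,y_d)$ of $\cS$. Grouping monomials shows that this congruence also holds in $\cH[1/\lambda]$. Applying $\rho\circ\ev$ gives $\be a-\rho(\bff b)\in\mu^m\Bcr^+\otimes N$. For large $m$, both this difference and $\rho(\bff b)$ lie in $t^i\BdR^+\otimes V$. So $\be a\in(\Fil^iN)[1/p]$ by \eqref{eq:nyg}, and $\delta$ sends its image to $\bff b$.
\end{proof}

\section{Crystalline implies finite height}\label{sec:height}

In this section, $T$ is a lattice in a crystalline representation $V$ of $G_L$. The modules $\bM(T)$ and $\bN_L(T)$ are defined by \eqref{eq:MN}. Our aim is the following statement.

\begin{thm}\label{thm:height}
The module $\bN_L(T)$ is a Wach module over $\bA_L^+$, and $\bA_L\otimes_{\bA_L^+}\bN_L(T)=\bD_L(T)$.
\end{thm}

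In \S\ref{subsec:stab} we compare Wach modules with $\bM(T)$. In \S\ref{subsec:descent} we prove the descent result, and in \S\ref{subsec:obtain} we deduce Theorems \ref{thm:height} and \ref{thm:main}.

\subsection{Stability under Galois action}\label{subsec:stab}

\begin{lem}\label{lem:M}
Let $K$ be $L$ or $\Lb$. Let $N\subset\bD_K(T)$ be a Wach module over $\bA_K^+$ with $\bA_K\otimes_{\bA_K^+}N=\bD_K(T)$, and let $\be$ be a basis of $N$. Then:
\begin{enumerate}
\item[\textup{(1)}] $\be$ is a basis of $\OB^+\otimes_L\OD(V)$ over $\OB^+$;
\item[\textup{(2)}] $\be$ is a basis of $\bM(T)$ over $\Ainf$;
\item[\textup{(3)}] $N=\bM(T)\cap\bD_K(T)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:etale} for $K$, the tuple $\be$ is a basis of $\Ainf[1/\mu]\otimes_{\ZZ_p}T$, and hence of $\OB\otimes_{\QQ_p}V$. By Theorem \ref{thm:crys} for $K$, the $\OB^+$-span of $\be$ has a basis fixed by $G_\Lb$. So does $\OB^+\otimes_L\OD(V)$. These are two bases of $\OB\otimes_{\QQ_p}V$, and the transition matrix and its inverse are fixed by $G_\Lb$. By Lemma \ref{lem:rings}(2), the transition matrix lies in $\GL_n(\OB^+)$. This proves (1).

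The intersections in (2) and (3) can now be computed coordinatewise in the basis $\be$. Thus (2) follows from Lemma \ref{lem:rings}(1), and (3) follows from \eqref{eq:plus}.
\end{proof}

\subsection{Descent by normalised traces}\label{subsec:descent}

The following proposition is the key step. It involves neither Frobenius nor crystallinity.

\begin{prop}\label{prop:descent}
Let $D$ be a finite free $\bA_L$-module with a semilinear action of $\Gamma_L'$, and put $\breve D=\bA_\Lb\otimes_{\bA_L}D$ and $\tilde D=\At_L\otimes_{\bA_L}D$. Let $\breve N$ be the $\bA_\Lb^+$-span of a basis of $\breve D$. Suppose that $\tilde N=\At_L^+\otimes_{\bA_\Lb^+}\breve N\subset\tilde D$ is stable under $\Gamma_L'$. Then $\breve N$ has a basis which is also an $\bA_L$-basis of $D$.
\end{prop}

\begin{proof}
Give $\tilde D$ the weak topology, using any basis. The trace of Lemma \ref{lem:trace}(2) induces a continuous operator $R=R\otimes1$ on $\tilde D=\At_L\otimes_{\bA_\Lb}\breve D$, and $R(\tilde N)\subset\breve N\subset\tilde N$. The operators $\gamma_i^{\pm1}$ are continuous as well, and they preserve $\tilde N$ by hypothesis. Hence
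\[\pi=(\gamma_1^{-1}R\gamma_1)\cdots(\gamma_d^{-1}R\gamma_d)\]
is a continuous additive operator on $\tilde D$ with $\pi(\tilde N)\subset\tilde N$.

Let $z\in D$ and $\alpha\in\ZZ[1/p]^d$. Then
\[\gamma_i\big([X^\flat]^\alpha z\big)=q^{\alpha_i}\cdot[X^\flat]^\alpha\gamma_i(z),\qquad\text{with }[X^\flat]^\alpha\gamma_i(z)\in\breve D.\]
The operator $R$ fixes this element if $\alpha_i\in\ZZ$, and kills it otherwise. Therefore
\begin{equation}\label{eq:pi}
\pi\big([X^\flat]^\alpha z\big)=\begin{cases}[X^\flat]^\alpha z&\text{if }\alpha\in\ZZ^d,\\0&\text{otherwise.}\end{cases}
\end{equation}

Now let $x\in\breve N$. By Lemma \ref{lem:trace}(1), we can write $x=\sum_{\alpha\in I^d}[X^\flat]^\alpha x_\alpha$, with $x_\alpha\in D$ tending to $0$. Distinct elements of $I^d$ are incongruent modulo $\ZZ^d$. So \eqref{eq:pi} and continuity give
\[x_\alpha=\pi\big([X^\flat]^{-\alpha}x\big)\in\tilde N\cap D=\breve N\cap D,\]
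where the last equality uses \eqref{eq:plus}. The weak topology on $\breve N$ is the $(p,\mu)$-adic one. Hence $x$ is congruent modulo $(p,\mu)\breve N$ to a finite partial sum of its expansion. This shows that $\breve N\cap D$ spans the $\breve k$-vector space $\breve N/(p,\mu)\breve N$.

By Nakayama's lemma, $\breve N$ has a basis $\be$ contained in $D$. The determinant of $\be$ in a basis of $D$ lies in $\bA_L$ and is a unit of $\bA_\Lb$. It is thus not divisible by $p$, so it is a unit of $\bA_L$, and $\be$ is a basis of $D$.
\end{proof}

\subsection{Obtaining the Wach module}\label{subsec:obtain}

\begin{proof}[Proof of Theorem \ref{thm:height}]
Put $D=\bD_L(T)$. By \S\ref{subsec:etale} we have $\breve D=\bD_\Lb(T)$, and by \S\ref{subsec:cris} the restriction of $V$ to $G_\Lb$ is crystalline. So Theorem \ref{thm:berger} provides a Wach module $\breve N$ over $\bA_\Lb^+$ with $\bA_\Lb\otimes_{\bA_\Lb^+}\breve N=\breve D$. By Lemma \ref{lem:M}(2) and \eqref{eq:plus},
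\[\tilde N=\bM(T)\cap\tilde D.\]
The right side is stable under $G_L$, so Proposition \ref{prop:descent} applies. It gives a basis $\be$ of $\breve N$ which is a basis of $D$. By Lemma \ref{lem:M}(2), $\be$ is also a basis of $\bM(T)$.

By \eqref{eq:plus}, the module $N=\bN_L(T)=\bM(T)\cap D$ is therefore free over $\bA_L^+$ with basis $\be$. In particular $\bA_L\otimes_{\bA_L^+}N=D$. As an intersection of $G_L$-stable modules, $N$ inherits a continuous action of $\Gamma_L$ from $D$. It remains to check the two conditions of Definition \ref{def:wach}.

Write $\varphi(\be)=\be P$, with $P\in\GL_n(\bA_L)$. Since $\breve N$ is a Wach module, there are $a\leqslant b$ such that $[p]_q^bP$ and $[p]_q^{-a}P^{-1}$ have entries in $\bA_\Lb^+$. These entries lie in $\bA_\Lb^+\cap\bA_L=\bA_L^+$. So $\varphi$ maps $N[1/\mu]$ to $N[1/\varphi(\mu)]$, and condition (2) holds.

For condition (1), let $\bff$ be an $L$-basis of $\OD(V)$. By Lemma \ref{lem:M}(1), $\be=\bff B$ for some $B\in\GL_n(\OB^+)$. For $g\in G_L$, the matrix of $g$ on $N$ is then $C_g=B^{-1}g(B)$. Suppose that $g$ lies in the inertia subgroup, so that it acts trivially on $W(\bar k)$. With $\nu$ as in Lemma \ref{lem:rings}(3), we get
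\[\nu(C_g)=\nu(B)^{-1}g(\nu(B))=1,\]
and so $C_g\equiv1\bmod\mu\bA_L^+$. The residue field $\breve k$ of $L_\infty$ is purely inseparable over $k$, so the inertia subgroup surjects onto $\Gamma_L$. Hence $\Gamma_L$ acts trivially on $N/\mu N$.
\end{proof}

\begin{rem}
The last step does not follow from the descent alone. Let $p=2$ and $d\geqslant1$, and let $T$ be the quadratic character of $L(\sqrt{X_1})/L$, which is trivial on $G_\Lb$. The lattice $\bA_\Lb^+\otimes T$ satisfies the hypothesis of Proposition \ref{prop:descent} and descends to $\bA_L^+\otimes T$. However, $\gamma_1$ acts on the latter by $-1$ modulo $\mu$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:height}, the functor $\bN_L$ takes values in Wach modules, and $\bT_L(\bN_L(T))=T$. By Theorem \ref{thm:crys}, the functor $\bT_L$ takes values in lattices in crystalline representations. Lemma \ref{lem:M}(3) with $K=L$ gives $\bN_L(\bT_L(N))=N$. These identifications are natural, so the two functors are quasi-inverse.

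Finally, let $N$ and $N'$ be Wach modules. The natural map $\bT_L(N)\otimes_{\ZZ_p}\bT_L(N')\to\bT_L(N\otimes_{\bA_L^+}N')$ becomes bijective after tensoring with $\At$, by \S\ref{subsec:etale}. Taking $\varphi$-invariants shows that it is bijective. Also $\bT_L(\bA_L^+)=\ZZ_p$. So $\bT_L$ is a $\otimes$-functor, and hence so is its quasi-inverse $\bN_L$.
\end{proof}

\end{document}
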